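\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Un}{\widehat{\mathbf U}_n}
\newcommand{\bw}{\boldsymbol\omega}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bs}{\mathbf s}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title[Maps between Weyl modules for quantum affine $A_n$]{A short proof of the
Brito--Chari theorems on maps between Weyl modules for quantum affine $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

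\begin{abstract}
Brito and Chari found the dominant $\ell$--weights and the socle of every Weyl
module for quantum affine $A_n$, and showed that a non-zero map between two Weyl
modules is injective and unique up to a scalar. We give a short proof of these
results. Uniqueness comes from a single induction which works in every rank. The
combinatorial input to the induction is that a lattice path is determined by its
ends once all its vertical steps lie on a given line.
\end{abstract}

\maketitle

\section*{Introduction}

The Weyl modules of \cite{CP01} are the universal $\ell$--highest weight objects
among the finite-dimensional representations of a quantum affine algebra. In
\cite{BC25}, Brito and Chari proved that in type $A_n$ the maps between them
behave like the maps between Verma modules: the space of maps has dimension at
most one and its non-zero elements are injective. They also decided when a
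non-zero map exists, by listing the dominant $\ell$--weights of a Weyl module,
and they computed the socle. The purpose of this paper is to give a simpler proof
of these statements, which are Theorems 1 and 2 of \cite{BC25}.

The hardest of them is the bound on the dimension. In \cite{BC25} it is first
proved for large $n$. This uses a study of the combinatorics of intervals, a
calculation with $\ell$--roots which produces a particular one-dimensional
$\ell$--weight space, and an induction. The general case is then deduced by
comparing Weyl modules in different ranks. Parts of the theorems have other
proofs. Grigorev and Mukhin \cite{GM25} recover the results on maps for $n=1$
from their bounds in terms of arc configurations. The simplicity of the socle for
large $n$ is proved again in \cite{BC26} using normal sequences. The analogous
theorem on maps for $p$--adic general linear groups is due to Emerton and Helm
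\cite[Section 4.3]{EH14} and rests on the theory of generic representations; the
Schur--Weyl functor of \cite{CP96}, which relates the two settings, is an
equivalence only in large rank.

Our proof of the bound keeps $n$ fixed and arbitrary. We embed the target in a
tensor product of $(n+1)$--dimensional modules, and use duality to move all the
copies of its last factor to the source at once. The new source has a filtration
by quotients of Weyl modules, and at most one layer has a highest $\ell$--weight
which occurs in the new target. The bound follows by induction. This argument,
given in Sections \ref{corner} and \ref{bound}, is the new part of the paper. It
needs no $\ell$--roots, no change of rank and no prior knowledge of the socle.
Apart from generalities, the paper quotes four classical facts on fundamental
modules, all of which are also used in \cite{BC25}: their ordered tensor products
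are Weyl modules, a connected pair has a reducible tensor product, and their
$q$--characters and their duals are known. These are stated in Sections
\ref{known}, \ref{paths} and \ref{duals}.

Several ideas are borrowed. Our proof of Theorem \ref{thm1} is a shortened form
of the one in \cite{BC25}. From there we take the factorization of one move into
three and the choice of an extreme corner, which goes back to \cite{FM01}. We
replace the character formula for snake modules by an exchange of tails, as in
\cite{GV85}, and we make two tensor factors adjacent as is done in \cite{EH14}.
Moving a single factor by duality also occurs in \cite{BC25}. The passage to
intervals of length one is familiar for $p$--adic groups (see \cite{Cha21,Z80}),
and removing all copies of one of them is modelled on a standard operation for
affine Hecke algebras (see \cite{GV01}).

\section{Main Results}

In this section we fix notation, which is close to that of \cite{BC25}, and
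formulate the two theorems.

\subsection{} Fix $n\ge 1$, put $N=n+1$, and fix $q\in\mathbb C^\times$ of
infinite order. We write $\Un$ for the quantum loop algebra of
$\mathfrak{sl}_{n+1}$, with the Hopf structure used in \cite{BC25}. All maps
between modules are $\Un$--linear.

\subsection{The group $\cI_n$ and the category $\mathscr F_n$}
An \emph{interval} is a pair of integers $[i,j]$ with $0\le j-i\le N$. Let
$\cI_n$ be the free abelian group on the symbols $\bw_{i,j}$ with $0<j-i<N$, and
put $\bw_{i,i}=\bw_{i,i+N}=\mathbf 1$. The generator $\bw_{i,j}$ is the variable
$Y_{j-i,q^{i+j}}$ of \cite{FR99}. The generators span a monoid $\cI_n^+$, whose
elements are called \emph{dominant}.

Each $\bw\in\cI_n^+$ is the highest $\ell$--weight of a finite-dimensional
irreducible module $V(\bw)$, see \cite{CP95}. We abbreviate $V(\bw_{i,j})$ to
$V_{i,j}$; this module is trivial if $j-i\in\{0,N\}$ and fundamental otherwise.
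The finite-dimensional modules with composition factors among the $V(\bw)$ form
the tensor category $\mathscr F_n$ of \cite{HL10}. An object $M$ of
$\mathscr F_n$ is the direct sum of its $\ell$--weight spaces $M_{\bpi}$,
$\bpi\in\cI_n$, and $M\mapsto M_{\bpi}$ is exact. Put
$$\wt_\ell^+M=\{\bpi\in\cI_n^+: M_{\bpi}\ne 0\}.$$
The multiplicity $[M:V(\bpi)]$ of a composition factor is at most
$\dim M_{\bpi}$.

\subsection{Weyl modules}\label{weyl}
For $\bw\in\cI_n^+$ let $W(\bw)$ be the Weyl module of \cite{CP01}. It is
generated by the one-dimensional space $W(\bw)_{\bw}$ and it maps onto $V(\bw)$.
In particular $\bw$ is not an $\ell$--weight of any proper submodule, and
\begin{equation}\label{nec}
\Hom(W(\bpi),M)\ne0\implies\bpi\in\wt_\ell^+M.
\end{equation}

\subsection{Connected pairs, moves and closed multisets}\label{moves}
Two intervals are \emph{connected} if they can be written as $[a,c]$ and $[b,d]$
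with
\begin{equation}\label{conn}
a<b\le c<d\le a+N.
\end{equation}
Let $\bs=\{[i_1,j_1],\dots,[i_r,j_r]\}$ be a multiset of intervals and set
$$\bw_{\bs}=\bw_{i_1,j_1}\cdots\bw_{i_r,j_r},\qquad
n(\bs)=\max_p j_p-\min_p i_p-1.$$
A \emph{move} $\bs\to\bs'$ replaces two members $[a,c]$, $[b,d]$ of $\bs$
satisfying \eqref{conn} by $[a,d]$, $[b,c]$. Let $\bar\bs[n]$ be the set of
multisets obtained from $\bs$ by a sequence of moves, possibly empty. We call
$\bs$ \emph{closed} if no two of its members are connected.

\begin{rem}
Ordered tuples are used in \cite{BC25} in place of multisets. Forgetting the
order maps the set called $\bar\bs[n]$ there onto ours, and changes neither
$\bw_{\bs}$ nor the meaning of closed.
\end{rem}

The following elementary facts are checked in Section \ref{comb}.

\begin{prop} Let $\bs$ be a multiset of intervals.
\begin{enumerate}
\item[(i)] Every sequence of moves starting at $\bs$ is finite.
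\item[(ii)] The map $\bs'\mapsto\bw_{\bs'}$ is injective on $\bar\bs[n]$.
\item[(iii)] If $n\ge n(\bs)$, then exactly one element of $\bar\bs[n]$ is closed.
\end{enumerate}
\end{prop}

\subsection{Dominant $\ell$--weights} The first theorem produces the maps.

\begin{thm}[Brito--Chari]\label{thm1} Let $\bs$ be a multiset of intervals.
\begin{enumerate}
\item[(i)] For each $\bs'\in\bar\bs[n]$ the module $W(\bw_{\bs'})$ embeds in
$W(\bw_{\bs})$.
\item[(ii)] The set $\wt_\ell^+W(\bw_{\bs})$ equals
$\{\bw_{\bs'}:\bs'\in\bar\bs[n]\}$. The module $W(\bw_{\bs})$ is irreducible
exactly when $\bs$ is closed.
\end{enumerate}
\end{thm}

\subsection{Maps between Weyl modules and the socle} The second theorem shows
that there are no others.

\begin{thm}[Brito--Chari]\label{thm2} Let $\bs$ be a multiset of intervals.
\begin{enumerate}
\item[(i)] For $\bpi\in\cI_n^+$ the space $\Hom(W(\bpi),W(\bw_{\bs}))$ is
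one-dimensional if $\bpi=\bw_{\bs'}$ for some $\bs'\in\bar\bs[n]$, and is zero
otherwise. Its non-zero elements are injective.
\item[(ii)] If $\bs_1,\dots,\bs_k$ are the distinct closed multisets in
$\bar\bs[n]$, then
$$\soc W(\bw_{\bs})\cong W(\bw_{\bs_1})\oplus\cdots\oplus W(\bw_{\bs_k}).$$
The socle is simple when $n\ge n(\bs)$.
\end{enumerate}
\end{thm}

\section{Moves and the Proof of Proposition \ref{moves}}\label{comb}

A move preserves the multiset of left end points and the multiset of right end
points. Hence these are the same for all elements of $\bar\bs[n]$.

\subsection{} A move increases $\sum_p(j_p-i_p)^2$ by $2(b-a)(d-c)>0$. This sum
is at most $rN^2$, and part (i) follows.

\subsection{} Let $\bs'\in\bar\bs[n]$, and let $u_x$ and $v_x$ be the
multiplicities of $[x,x]$ and $[x,x+N]$ in $\bs'$. The other members of $\bs'$
can be read off from $\bw_{\bs'}$. The numbers of left and of right end points
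equal to $x$ then determine $u_x+v_x$ and $u_x+v_{x-N}$. Since $v_x=0$ for
$x\ll0$, all the $u_x$ and $v_x$ are determined, by induction on $x$. This proves
(ii).

\subsection{} A closed element $\mathbf t$ of $\bar\bs[n]$ exists by (i). To
prove (iii) we recover $\mathbf t$ from its end points, by the usual argument for
segments in general position (compare \cite{BC25,Z80}). Let $b$ be the largest
left end point and let $c$ be the smallest right end point with $c\ge b$. If
$[b,c]\notin\mathbf t$, then $\mathbf t$ has members $[b,d]$ and $[a,c]$ with
$d>c$ and $a<b$. These are connected because $d-a\le n(\bs)+1\le N$, which is
impossible. So $[b,c]\in\mathbf t$. Remove this interval and repeat. \qed

\section{Proof of Theorem \ref{thm1}}

The first two subsections contain the known results which are used in the proof.

\subsection{}\label{known} Write $[a,c]\prec[b,d]$ if $a<b$ and $c<d$. Call a
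list $([i_1,j_1],\dots,[i_r,j_r])$ of intervals \emph{standard} if there is no
$p<t$ with $[i_p,j_p]\prec[i_t,j_t]$. Any list with $i_1\ge\dots\ge i_r$ is
standard. Part (i) of the next proposition comes from \cite{Ch02,VV02}; see
\cite{CH10} for the identification with the Weyl module. For part (ii) see
\cite[Section 2 and the appendix]{AK97} or \cite[Theorem 6.1]{MY12}.

\begin{prop}\leavevmode
\begin{enumerate}
\item[(i)] For a standard list,
$V_{i_1,j_1}\otimes\cdots\otimes V_{i_r,j_r}\cong
W(\bw_{i_1,j_1}\cdots\bw_{i_r,j_r})$.
\item[(ii)] If \eqref{conn} holds, then $V_{b,d}\otimes V_{a,c}$ is reducible.
\end{enumerate}
\end{prop}

\subsection{Paths}\label{paths} A \emph{path for} $[i,j]$ is a lattice path $g$
from $(j,j)$ to $(i,i+N)$ made of west steps $(x,y)\to(x-1,y)$ and north steps
$(x,y)\to(x,y+1)$. Its weight is
$$\bw(g)=\prod_{\text{west steps }(x,y)\to(x-1,y)}\bw_{x-1,y}\,\bw_{x,y}^{-1}.$$
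A \emph{system} for $[i_1,j_1],\dots,[i_r,j_r]$ is a tuple $(g_1,\dots,g_r)$ in
which $g_p$ is a path for $[i_p,j_p]$, and its weight is
$\bw(g_1)\cdots\bw(g_r)$. The $q$--character of $V_{i,j}$ is the sum of the
weights of the paths for $[i,j]$; this is the formula of \cite{MY12}, where the
point $(x,y)$ is drawn at $(y-x,x+y)$. Since $q$--characters are multiplicative
\cite{FR99}, we have, for any order of the factors,
\begin{equation}\label{char}
\dim(V_{i_1,j_1}\otimes\cdots\otimes V_{i_r,j_r})_{\bpi}
=\#\{\text{systems of weight }\bpi\}.
\end{equation}

Call a corner of a path \emph{positive} if the path turns there from west to
north, and \emph{negative} if it turns from north to west. The product defining
$\bw(g)$ telescopes along each horizontal segment, and so
$$\bw(g)=\prod_{\text{positive corners }(x,y)}\bw_{x,y}
\prod_{\text{negative corners }(x,y)}\bw_{x,y}^{-1}.$$
Each step increases $y-x$ by one. Hence $0<y-x<N$ at a corner, and the elements
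$\bw_{x,y}$ in this formula are among the free generators of $\cI_n$. Therefore,
\emph{in a system of dominant weight, every negative corner of a path is a
positive corner of another path.}

\subsection{}\label{swap} We start with the dominant $\ell$--weights.

\begin{lem}
If $\bpi\in\wt_\ell^+W(\bw_{\bs})$ and $\bpi\ne\bw_{\bs}$, then
$\bpi\in\wt_\ell^+W(\bw_{\bs'})$ for some move $\bs\to\bs'$.
\end{lem}

\begin{proof}
By Proposition \ref{known}(i) and \eqref{char} there is a system for $\bs$ of
weight $\bpi$. A path for $[i,j]$ without negative corners has weight
$\bw_{i,j}$, so the system has a negative corner. Choose one, $(b,d)$, with $b+d$
maximal. Say it is a negative corner of the path $g$ for $[a,c]$. This path starts
at $(c,c)$, enters $(b,d)$ going north, leaves it going west and ends at
$(a,a+N)$. Hence \eqref{conn} holds.

The point $(b,d)$ is a positive corner of another path $g'$. A neighbouring
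corner of $g'$ would be negative and would lie due east or due north of $(b,d)$,
contrary to maximality. So $g'$ has no other corner and is a path for $[b,d]$.
Exchange the parts of $g$ and $g'$ which come after $(b,d)$. This gives paths for
$[b,c]$ and $[a,d]$ which together have the same steps as $g$ and $g'$. We obtain
a system of weight $\bpi$ for the multiset $\bs'$ given by the move on $[a,c]$,
$[b,d]$.
\end{proof}

\begin{cor}\leavevmode
\begin{enumerate}
\item[(i)] We have
$\wt_\ell^+W(\bw_{\bs})\subset\{\bw_{\bs'}:\bs'\in\bar\bs[n]\}$.
\item[(ii)] If $\bs$ is closed, then $W(\bw_{\bs})$ is irreducible.
\item[(iii)] If \eqref{conn} holds, then $V_{a,d}\otimes V_{b,c}$ embeds in
$V_{b,d}\otimes V_{a,c}$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows by iterating the lemma, which stops by Proposition
\ref{moves}(i). Together with Section \ref{weyl}, it shows that a proper
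irreducible submodule of $W(\bw_{\bs})$ is isomorphic to $V(\bw_{\bs'})$ for some
$\bs'\in\bar\bs[n]\setminus\{\bs\}$. This gives (ii). For (iii) take
$\bs=\{[b,d],[a,c]\}$ and $\bs'=\{[a,d],[b,c]\}$. Then $\bs'$ is closed and
$\bar\bs[n]=\{\bs,\bs'\}$. By Proposition \ref{known} the module
$V_{b,d}\otimes V_{a,c}\cong W(\bw_{\bs})$ is reducible, so it contains
$V(\bw_{\bs'})\cong W(\bw_{\bs'})\cong V_{a,d}\otimes V_{b,c}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}(i)} It is enough to treat one move
$\bs\to\bs'$, on a pair $[a,c]$, $[b,d]$ satisfying \eqref{conn}. We use
induction on $d-c$, for all $\bs$ at once.

Suppose that $\bs$ has no member $[x,y]$ with $[a,c]\prec[x,y]\prec[b,d]$; this
is always so if $d-c=1$. Divide the members of $\bs$ outside the chosen pair into
two lists, each with weakly decreasing left end points: $\bs_+$ contains those
which are $\succ[a,c]$, and $\bs_-$ contains the rest. The lists
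$$(\bs_+,\,[b,d],\,[a,c],\,\bs_-)\qquad\text{and}\qquad
(\bs_+,\,[a,d],\,[b,c],\,\bs_-)$$
are standard. Indeed, let $u$ be an entry before $\bs_-$. Its left end point is
at least $a$ and its right end point is at least $c$. So any entry $v\succ u$
satisfies $v\succ[a,c]$, and either lies in $\bs_+$ or is the displayed $[b,d]$.
Such a $v$ cannot come after $u$, by the ordering of $\bs_+$ in the first case
and by our assumption in the second. Proposition \ref{known}(i) and Corollary
\ref{swap}(iii) now give
\begin{align*}
W(\bw_{\bs'})&\cong
W(\bw_{\bs_+})\otimes V_{a,d}\otimes V_{b,c}\otimes W(\bw_{\bs_-})\\
&\hookrightarrow
W(\bw_{\bs_+})\otimes V_{b,d}\otimes V_{a,c}\otimes W(\bw_{\bs_-})
\cong W(\bw_{\bs}).
\end{align*}

If there is such a member $[x,y]$, then $a<x<b\le c<y<d\le a+N$, and our move is
the composite of the three moves
$$\{[a,c],[x,y],[b,d]\}\to\{[a,c],[b,y],[x,d]\}\to
\{[b,c],[a,y],[x,d]\}\to\{[b,c],[x,y],[a,d]\}.$$
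The right end points of the pairs involved differ by $d-y$, $y-c$ and $d-y$. All
three numbers are less than $d-c$, so induction provides three embeddings, which
we compose. \qed

\subsection{Proof of Theorem \ref{thm1}(ii)} One inclusion is Corollary
\ref{swap}(i), and the other follows from part (i) of the theorem and
\eqref{nec}. If $\bs$ is closed, then $W(\bw_{\bs})$ is irreducible by Corollary
\ref{swap}(ii). Otherwise there is a move $\bs\to\bs'$, and
$\bw_{\bs'}\ne\bw_{\bs}$ by Proposition \ref{moves}(ii). Then $V(\bw_{\bs})$ and
$V(\bw_{\bs'})$ are distinct composition factors of $W(\bw_{\bs})$, by part (i).
\qed

\section{Proof of Theorem \ref{thm2}}

After recalling the duals of the fundamental modules we prove one more lemma on
paths. The bound on the space of maps is established in Section \ref{bound}.

\subsection{}\label{duals} The module $V_{j,i+N}$ is dual to $V_{i,j}$, with
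duality maps $\mathbb C\to V_{j,i+N}\otimes V_{i,j}$ and
$V_{i,j}\otimes V_{j,i+N}\to\mathbb C$; see for instance
\cite[Section 1.3]{AK97}. Hence for objects $A$, $B$ of $\mathscr F_n$ we have
\begin{equation}\label{adj}
\Hom(A,B\otimes V_{i,j})\cong\Hom(A\otimes V_{j,i+N},B).
\end{equation}

\subsection{}\label{corner} For $\bpi\in\cI_n^+$ let $L(\bpi)$ be the set of
integers $i$ such that some generator $\bw_{i,j}$, $0<j-i<N$, occurs in $\bpi$.

\begin{lem}
Let $M=V_{i_1,j_1}\otimes\cdots\otimes V_{i_r,j_r}$, where $0<j_p-i_p<N$ for all
$p$ and the order of the factors is arbitrary.
\begin{enumerate}
\item[(i)] If $\brho\in\wt_\ell^+M$, then $L(\brho)\subset\{i_1,\dots,i_r\}$.
\item[(ii)] Suppose that $\{i_1,\dots,i_r\}\subset\{i,i+1\}$. Then $M$ has at
most one composition factor $V(\brho)$, counted with multiplicity, such that
$i\notin L(\brho)$.
\end{enumerate}
\end{lem}

\begin{proof}
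Consider a system of dominant weight $\brho$, and a vertical line which contains
a corner of the system. By dominance, the highest corner on this line is a
positive corner of some path. That path cannot turn again, so it ends on the
line. Thus every corner lies on one of the lines $x=i_p$, and (i) follows.

In the situation of (ii) the paths stay in the half plane $x\ge i$, so the line
$x=i$ has no negative corner. If $i\notin L(\brho)$, then it has no positive
corner either, and all corners lie on $x=i+1$. Each path has a west step, so each
of its maximal vertical segments has a corner at one end. Hence all north steps
are taken on the line $x=i+1$, and this determines every path. By \eqref{char},
the sum of $\dim M_{\brho}$ over the dominant $\brho$ with $i\notin L(\brho)$ is
therefore at most one. This proves (ii).
\end{proof}

\subsection{}\label{bound} The next proposition is the main step.

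\begin{prop}
Let $\bw$ be a product of generators of the form $\bw_{x,x+1}$,
$x\in\mathbb Z$. Then
$$\dim\Hom(W(\bpi),W(\bw))\le1\quad\text{for all }\bpi\in\cI_n^+.$$
\end{prop}

\begin{proof}
We use induction on the size of $L(\bw)$, for all $\bpi$ at once. If
$\bw=\mathbf 1$, the bound holds because $W(\bpi)$ is cyclic and $W(\bw)$ is
one-dimensional. Otherwise let $i=\min L(\bw)$. By \eqref{nec} and Lemma
\ref{corner}(i) we may assume that $L(\bpi)\subset L(\bw)$. Write
$$\bw=\bw'\,\bw_{i,i+1}^m,\qquad
\bpi=\bpi'\,\bw_{i,j_1}\cdots\bw_{i,j_k},\qquad k\ge0,\quad 0<j_p-i<N,$$
where $\bw'$ and $\bpi'$ are dominant and all elements of $L(\bw')$ and
$L(\bpi')$ are at least $i+1$. By Proposition \ref{known}(i),
$$W(\bw)\cong W(\bw')\otimes V_{i,i+1}^{\otimes m},\qquad
W(\bpi)\cong W(\bpi')\otimes V_{i,j_1}\otimes\cdots\otimes V_{i,j_k}.$$
Applying \eqref{adj} $m$ times, we get
\begin{gather*}
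\Hom(W(\bpi),W(\bw))\cong\Hom(W(\bpi')\otimes M,\,W(\bw')),\\
M=V_{i,j_1}\otimes\cdots\otimes V_{i,j_k}\otimes V_{i+1,i+N}^{\otimes m}.
\end{gather*}

A composition series of $M$ induces a filtration of $W(\bpi')\otimes M$ with
layers $W(\bpi')\otimes V(\brho)$. For each layer we have
$L(\brho)\subset\{i,i+1\}$, by Lemma \ref{corner}(i). So no element of
$L(\brho)$ exceeds an element of $L(\bpi')$, and Proposition \ref{known}(i) gives
$$W(\bpi'\brho)\cong W(\bpi')\otimes W(\brho)
\twoheadrightarrow W(\bpi')\otimes V(\brho).$$
Since $\Hom(-,W(\bw'))$ is left exact, it follows that
$$\dim\Hom(W(\bpi),W(\bw))\le
\sum_{\brho\in\cI_n^+}[M:V(\brho)]\,\dim\Hom(W(\bpi'\brho),W(\bw')).$$
The terms with $i\in L(\brho)$ vanish by \eqref{nec} and Lemma \ref{corner}(i),
because $i\notin L(\bw')$. In the remaining terms the multiplicities add up to at
most one, by Lemma \ref{corner}(ii), and each space of maps has dimension at most
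one, by induction.
\end{proof}

\begin{ex}
Take $n=1$, $\bw=\bw_{1,2}^2\bw_{0,1}^2$ and $\bpi=\bw_{1,2}\bw_{0,1}$. Here
$\dim W(\bw)_{\bpi}=2$, so counting in $W(\bw)$ does not give the bound. The
module $M=V_{0,1}\otimes V_{1,2}^{\otimes2}$ has the dominant $\ell$--weights
$\bw_{0,1}\bw_{1,2}^2$ and $\bw_{1,2}$, each with multiplicity one. Only the
second contributes to the sum.
\end{ex}

\subsection{Proof of Theorem \ref{thm2}(i)} If $2\le j-i<N$, there is a move
$$\{[i,i+1],[i+1,j]\}\to\{[i,j],[i+1,i+1]\}.$$
So Theorem \ref{thm1}(i) embeds $W(\bw'\bw_{i,j})$ in
$W(\bw'\bw_{i,i+1}\bw_{i+1,j})$ for every $\bw'\in\cI_n^+$. By repeating this we
embed $W(\bw_{\bs})$ in a module $W(\bw)$ to which Proposition \ref{bound}
applies. Hence
$$\dim\Hom(W(\bpi),W(\bw_{\bs}))\le\dim\Hom(W(\bpi),W(\bw))\le1.$$
If $\bpi=\bw_{\bs'}$ with $\bs'\in\bar\bs[n]$, the space on the left is therefore
spanned by the embedding of Theorem \ref{thm1}(i). For any other $\bpi$ it is
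zero, by \eqref{nec} and Theorem \ref{thm1}(ii). \qed

\subsection{Proof of Theorem \ref{thm2}(ii)} Let $V(\bpi)$ be an irreducible
submodule of $W(\bw_{\bs})$. Apply part (i) to the composite
$W(\bpi)\twoheadrightarrow V(\bpi)\hookrightarrow W(\bw_{\bs})$. We find that
$\bpi=\bw_{\bs'}$ with $\bs'\in\bar\bs[n]$ and that the composite is injective.
So $W(\bw_{\bs'})$ is irreducible, and $\bs'$ is closed by Theorem
\ref{thm1}(ii). Conversely, the modules $W(\bw_{\bs_1}),\dots,W(\bw_{\bs_k})$ are
irreducible by Theorem \ref{thm1}(ii) and pairwise non-isomorphic by Proposition
\ref{moves}(ii). Each of them occurs exactly once in the socle, by part (i).
Finally, $k=1$ when $n\ge n(\bs)$, by Proposition \ref{moves}(iii). \qed

\begin{thebibliography}{99}

\bibitem{AK97}
Tatsuya Akasaka and Masaki Kashiwara, \emph{Finite-dimensional representations of
quantum affine algebras}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997),
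839--867.

\bibitem{BC25}
Matheus Brito and Vyjayanthi Chari, \emph{On dominant $\ell$--weights and maps
between Weyl modules for quantum affine $A_n$}, arXiv:2504.19313.

\bibitem{BC26}
Matheus Brito and Vyjayanthi Chari, \emph{The Zelevinsky involution, co-standard
modules for quantum affine algebras and interval symmetric functions},
arXiv:2611.05588.

\bibitem{Cha21}
Kei Yuen Chan, \emph{Homological branching law for
$(\mathrm{GL}_{n+1}(F),\mathrm{GL}_n(F))$: projectivity and indecomposability},
Invent. Math. \textbf{225} (2021), 299--345.

\bibitem{Ch02}
Vyjayanthi Chari, \emph{Braid group actions and tensor products}, Int. Math. Res.
Not. (2002), no.~7, 357--382.

\bibitem{CH10}
Vyjayanthi Chari and David Hernandez, \emph{Beyond Kirillov--Reshetikhin
modules}, Contemp. Math., vol.~506, Amer. Math. Soc., 2010, pp.~49--81.

\bibitem{CP95}
Vyjayanthi Chari and Andrew Pressley, \emph{Quantum affine algebras and their
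representations}, CMS Conf. Proc., vol.~16, Amer. Math. Soc., 1995, pp.~59--78.

\bibitem{CP96}
Vyjayanthi Chari and Andrew Pressley, \emph{Quantum affine algebras and affine
Hecke algebras}, Pacific J. Math. \textbf{174} (1996), 295--326.

\bibitem{CP01}
Vyjayanthi Chari and Andrew Pressley, \emph{Weyl modules for classical and
quantum affine algebras}, Represent. Theory \textbf{5} (2001), 191--223.

\bibitem{EH14}
Matthew Emerton and David Helm, \emph{The local Langlands correspondence for
$\mathrm{GL}_n$ in families}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014),
655--722.

\bibitem{FM01}
Edward Frenkel and Evgeny Mukhin, \emph{Combinatorics of $q$-characters of
finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys.
\textbf{216} (2001), 23--57.

\bibitem{FR99}
Edward Frenkel and Nicolai Reshetikhin, \emph{The $q$-characters of
representations of quantum affine algebras and deformations of
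$\mathcal W$-algebras}, Contemp. Math., vol.~248, Amer. Math. Soc., 1999,
pp.~163--205.

\bibitem{GV85}
Ira Gessel and G\'erard Viennot, \emph{Binomial determinants, paths, and hook
length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{GM25}
Andrei Grigorev and Evgeny Mukhin, \emph{On representations of quantum affine
$\mathfrak{sl}_2$}, arXiv:2505.11605.

\bibitem{GV01}
Ian Grojnowski and Monica Vazirani, \emph{Strong multiplicity one theorems for
affine Hecke algebras of type $A$}, Transform. Groups \textbf{6} (2001),
143--155.

\bibitem{HL10}
David Hernandez and Bernard Leclerc, \emph{Cluster algebras and quantum affine
algebras}, Duke Math. J. \textbf{154} (2010), 265--341.

\bibitem{MY12}
Evgeny Mukhin and Charles A.~S. Young, \emph{Path description of type $B$
$q$-characters}, Adv. Math. \textbf{231} (2012), 1119--1150.

\bibitem{VV02}
Michela Varagnolo and Eric Vasserot, \emph{Standard modules of quantum affine
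algebras}, Duke Math. J. \textbf{111} (2002), 509--533.

\bibitem{Z80}
Andrei Zelevinsky, \emph{Induced representations of reductive $p$-adic groups.
II. On irreducible representations of $\mathrm{GL}(n)$}, Ann. Sci. \'Ec. Norm.
Sup\'er. \textbf{13} (1980), 165--210.

\end{thebibliography}
\end{document}
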